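\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\NN}{\mathbb N}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\sub}{\subseteq}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\cP}{\mathscr P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cJ}{\mathscr J}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On Mazurkiewicz's diagonal]{On Mazurkiewicz's diagonal and a hereditarily weakly infinite-dimensional continuum which is not countable-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a non-trivial metrizable continuum in which every subspace is a $C$-space and every countable-dimensional subspace is zero-dimensional. Hence a compactum need not be countable-dimensional even if all its subspaces are weakly infinite-dimensional, which settles the hereditary version of Alexandroff's problem. The example also shows that a weakly infinite-dimensional compactum of positive dimension may have no subsets of positive finite dimension.

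Each of the two properties comes from a separate application of Mazurkiewicz's diagonal argument of 1927.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Mazurkiewicz \cite{M} found a way to meet continuum many requirements without transfinite induction: one parametrizes them continuously by a Cantor set in the range of a map, and takes care of each requirement in the fiber over its own parameter. Pol and Zakrzewski \cite{PZ} applied this idea to capacities and to uniform tightness of measures. We shall apply it to two questions about infinite-dimensional compacta.

All our spaces are separable and metrizable, a compactum is a compact space, and the empty set counts as zero-dimensional. A space $E$ is {\sl countable-dimensional} if it is a countable union of zero-dimensional sets. A {\sl partition} in $E$ between disjoint sets $A$, $B$ is a closed set whose complement splits into two disjoint open sets, one containing $A$ and the other $B$. The space $E$ is {\sl weakly infinite-dimensional} if for every sequence $(A_n,B_n)$ of pairs of disjoint closed sets in $E$ there are partitions $L_n$ between $A_n$ and $B_n$ with $\bigcap_nL_n=\emptyset$. Otherwise it is {\sl strongly infinite-dimensional}. Finally, $E$ is a {\sl $C$-space} if for every sequence $(\cU_n)$ of open covers of $E$ there are disjoint families $\cV_n$ of open sets, each member of $\cV_n$ lying in a member of $\cU_n$, such that $\bigcup_n\cV_n$ covers $E$, cf.~\cite{Ha}, \cite{AG}. Countable-dimensional spaces are $C$-spaces, and $C$-spaces are weakly infinite-dimensional, cf.~\cite{AG}, \cite[Chapter 6]{E}.

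Alexandroff asked whether weakly infinite-dimensional compacta are countable-dimensional. The counterexample of R.~Pol \cite{P1} is a compact $C$-space containing a strongly infinite-dimensional subspace. It is this subspace that rules out countable-dimensionality, a property inherited by all subspaces. The hereditary version of the problem is therefore not touched by that example.

\smallskip
\noindent{\bf Question A.} {\sl Let all subspaces of a compactum $X$ be weakly infinite-dimensional. Is $X$ countable-dimensional?}
\smallskip

The second question has its origin in Tumarkin's problem \cite{T}. Henderson \cite{H1} solved that problem by constructing an infinite-dimensional compactum without compact subsets of positive finite dimension, and he found such compacta in every strongly infinite-dimensional compactum \cite{H2}. Walsh \cite{W} eliminated all subsets of positive finite dimension, and Rubin \cite{R} made all subsets of positive dimension strongly infinite-dimensional, cf.~also \cite{L}. On the other hand, a countable-dimensional compactum of positive dimension always contains a one-dimensional compactum, cf.~\cite[Chapter IV, \S6]{HW} and, for a recent application, \cite{PR}. The intermediate case is the following.

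\smallskip
\noindent{\bf Question B.} {\sl Does every weakly infinite-dimensional compactum of positive dimension contain a compactum, or at least a subset, of positive finite dimension?}
\smallskip

We refer to \cite{P3}, \cite{Ch} and \cite{E} for this circle of problems. To our knowledge, both questions have remained open. We shall answer them in the negative with one example, which works for $C$-spaces as well.

\begin{theorem}\label{main}
There exists a non-trivial continuum $X$ such that
\begin{enumerate}
\item[(i)] every subspace of $X$ is a $C$-space, and hence is weakly infinite-dimensional,
\item[(ii)] every countable-dimensional subspace of $X$ is zero-dimensional.
\end{enumerate}
In particular, $X$ is not countable-dimensional and has no subsets of positive finite dimension.
\end{theorem}

The proof falls into two independent parts. Let
$$Q=\{(x_0,x_1,\ldots): -1\le x_i\le 1\}$$
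be the Hilbert cube with a fixed compatible metric. By a {\sl scale} we mean a continuous function $s:Q\to[0,1]$. A family of open sets in $Q$ is {\sl $s$-fine} if it is disjoint and $\diam V<s(x)$ for every member $V$ and every $x\in V$. A set $Y\sub Q$ is {\sl $s$-thin} if $Y\cap\{s>0\}$ is covered by the union of finitely many $s$-fine families. Subsets of $s$-thin sets are $s$-thin.

\begin{theorem}\label{criterion}
There are scales $s_1,s_2,\ldots$ such that every subset of $Q$ which is $s_k$-thin for all $k$ is a $C$-space.
\end{theorem}

\begin{theorem}\label{existence}
For any scales $s_1,s_2,\ldots$ there is a compactum $K\sub Q$ of positive dimension such that
\begin{enumerate}
\item[(i)] $K$ is $s_k$-thin for all $k$,
\item[(ii)] every countable-dimensional subspace of $K$ is zero-dimensional.
\end{enumerate}
\end{theorem}

To get Theorem \ref{main}, we apply Theorem \ref{existence} to the scales from Theorem \ref{criterion} and let $X$ be a non-trivial component of $K$.

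Section \ref{Mazurkiewicz} contains the two diagonal constructions. Theorems \ref{criterion} and \ref{existence} are proved in Sections \ref{thin} and \ref{compactum}, and Section \ref{Comments} records some further properties of the example.

\section{Mazurkiewicz's diagonal}\label{Mazurkiewicz}

\subsection{The setting}\label{setting}

In the construction of \cite{M}, as presented in \cite[Section 2]{PZ}, one has a map $f$ and compacta $F(t)$ which depend continuously on a point $t$ of a Cantor set in the range of $f$. The sets $F(t)\cap f^{-1}(t)$ form together a compactum, which agrees with each $F(t)$ on one fiber of $f$. We shall form such diagonals of Lipschitz functions and of partitions. The subsequent selection of a point in each fiber will not be needed.

Throughout, $T$ is a Cantor set in the open interval $(0,1)$. Using a countable base of $Q$, we fix continuous functions $g_1,g_2,\ldots:Q\to[0,1]$ such that
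\begin{equation}\label{base}
\begin{gathered}
\text{for each open $U\sub Q$ and $x\in U$ there is $k$}\\
\text{with $g_k(x)=1$ and $\{g_k>0\}\sub U$.}
\end{gathered}
\end{equation}

We shall need the following classical facts, cf.~\cite[Sections 1.2, 1.5 and 1.8]{E}.
\begin{enumerate}
\item[(D1)] If $Z$ is a zero-dimensional subset of a space $E$, then between any two disjoint closed sets in $E$ there is a partition missing $Z$.
\item[(D2)] A countable union of $\sigma$-compact sets of dimension $\le d$ has dimension $\le d$.
\item[(D3)] For $d\ge0$, a space has dimension $\le d$ if and only if it is a union of $d+1$ zero-dimensional sets.
\item[(D4)] Each subset of $Q$ of dimension $\le d$ lies in a $G_\delta$-set of dimension $\le d$.
\item[(D5)] If $L_i$ is a partition in $Q$ between the faces $\{x_i=-1\}$ and $\{x_i=1\}$, $i=0,1,\ldots$, then $\bigcap_iL_i\ne\emptyset$.
\end{enumerate}

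\subsection{Diagonal scales}\label{scales}

Let $\cL$ be the space of $1$-Lipschitz functions from $Q$ to $[0,1]$, with the supremum metric.

\begin{lemma}\label{diagonal scale}
For each $k$ there is a scale $s_k$ with the following property: for every $u\in\cL$ there is $t\in T$ such that $s_k=u$ on $g_k^{-1}(t)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem $\cL$ is a compactum, so there is a continuous surjection $t\mapsto f_t$ of $T$ onto $\cL$. The function
$$x\mapsto f_{g_k(x)}(x)$$
is continuous on the compact set $g_k^{-1}(T)$. Any continuous extension $s_k:Q\to[0,1]$ of this function is as required.
\end{proof}

\subsection{Diagonal partitions}\label{partitions}

For $i\ge1$ and $0<\varepsilon\le1$, let $\cP(i,\varepsilon)$ be the set of pairs $(C,D)$ of compact sets in $Q$ such that
\begin{equation}\label{pairs}
C\cup D=Q,\qquad C\sub\{x_i\le\varepsilon/2\},\qquad D\sub\{x_i\ge-\varepsilon/2\}.
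\end{equation}
These conditions are closed in the Vietoris topology, so $\cP(i,\varepsilon)$ is a non-empty compactum.

\begin{lemma}\label{diagonal partition}
Let $Z\sub Q$ be zero-dimensional.
\begin{enumerate}
\item[(A)] There is $(C,D)\in\cP(i,\varepsilon)$ with $C\cap D\cap Z=\emptyset$.
\item[(B)] Let $t\mapsto(C(t),D(t))$ be a continuous map from $T$ to $\cP(i,\varepsilon)$, let $g:Q\to[0,1]$ be continuous, and let $F\sub g^{-1}(T)$ be compact. Then there is a partition $L$ in $Q$ between $\{x_i\le-\varepsilon\}$ and $\{x_i\ge\varepsilon\}$ such that $L\cap Z\sub F$ and
$$L\cap F\cap g^{-1}(t)\sub C(t)\cap D(t)\quad\text{for all }t\in T.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(A) By (D1), there are disjoint open sets $U\supseteq\{x_i\le-\varepsilon/2\}$ and $V\supseteq\{x_i\ge\varepsilon/2\}$ which cover $Z$. We let $C=Q\setminus V$ and $D=Q\setminus U$.

\smallskip

(B) The diagonal sets
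$$C^*=\{x\in F: x\in C(g(x))\},\qquad D^*=\{x\in F: x\in D(g(x))\}$$
are compact and their union is $F$. Let
$$A=C^*\cup\{x_i\le-\varepsilon\},\qquad B=D^*\cup\{x_i\ge\varepsilon\},\qquad P=C^*\cap D^*.$$
By \eqref{pairs}, $A\cap B=P\sub\{|x_i|\le\varepsilon/2\}$. Thus $A\setminus P$ and $B\setminus P$ are disjoint closed sets in the space $Q\setminus P$, and (D1) gives a partition $L'$ between them in $Q\setminus P$ which misses $Z$.

As $Q\setminus P$ is open, $L=L'\cup P$ is a partition in $Q$ between $\{x_i\le-\varepsilon\}$ and $\{x_i\ge\varepsilon\}$. We have $L\cap Z\sub P\sub F$. Since $F\sub A\cup B$, we also have $L\cap F=P$, which gives the second assertion.
\end{proof}

\begin{remark}
Prescribing partitions along the fibers over a Cantor set is the established way of producing hereditarily infinite-dimensional compacta, cf.~\cite{RSW}, \cite{W}, \cite{P2}, and Lemma \ref{diagonal partition} is a version of this device. The general position argument in Section \ref{induction} is classical too. What we add is the diagonal of Lemma \ref{diagonal scale}, together with a choice of the sets $F$ and the numbers $\varepsilon$ that makes the two diagonals compatible.
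\end{remark}

\section{Thin sets are $C$-spaces: a proof of Theorem \ref{criterion}}\label{thin}

Let $s_k$ be the scales from Lemma \ref{diagonal scale}, and let a non-empty set $Y\sub Q$ be $s_k$-thin for all $k$. Each $k$ involves only finitely many families. Hence we can find pairwise disjoint non-empty finite sets $N_k\sub\{1,2,\ldots\}$ and $s_k$-fine families $\cW_n$, $n\in N_k$, such that
\begin{equation}\label{covered}
\bigcup_{n\in N_k}\cW_n\ \text{ covers }\ Y\cap\{s_k>0\}.
\end{equation}

Let $\cU_0,\cU_1,\ldots$ be covers of $Y$ by open subsets of $Q$. It is enough to find disjoint families $\cV_n$ of open sets in $Q$ which together cover $Y$, each member of $\cV_n$ lying in a member of $\cU_n$. We let
$$u_n(x)=\sup_{U\in\cU_n}\min\{1,\dist(x,Q\setminus U)\},$$
where $\dist(x,\emptyset)=1$. Then $u_n\in\cL$, $u_n$ is positive on $Y$, and
\begin{equation}\label{Lebesgue}
\text{if $x\in V$ and $\diam V<u_n(x)$, then $V$ lies in a member of $\cU_n$.}
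\end{equation}

Since $\cL$ is closed under finite minima, Lemma \ref{diagonal scale} provides for each $k$ a point $t_k\in T$ such that
\begin{equation}\label{own fiber}
s_k=\min_{n\in N_k}u_n\quad\text{on}\quad S_k=g_k^{-1}(t_k).
\end{equation}
For $n\in N_k$, let $\cV_n$ consist of the members of $\cW_n$ which meet $S_k$. If $V\in\cV_n$ and $x\in V\cap S_k$, then $\diam V<s_k(x)\le u_n(x)$, so $V$ lies in a member of $\cU_n$, cf.~\eqref{Lebesgue}. By \eqref{own fiber}, $s_k$ is positive on $Y\cap S_k$, and so the families $\cV_n$, $n\in N_k$, cover $Y\cap S_k$, cf.~\eqref{covered}. For $n\ge1$ outside $\bigcup_kN_k$ we let $\cV_n=\emptyset$.

It remains to cover $Y\setminus\bigcup_kS_k$ by $\cV_0$. Let $\Gamma$ be the set of those $k$ for which $\{g_k>0\}$ lies in a member of $\cU_0$, and let $\cV_0$ consist of the sets
$$V_k=\{g_k>t_k\}\setminus\bigcup_{j\in\Gamma,\ j<k}\{g_j\ge t_j\},\qquad k\in\Gamma.$$
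These sets are open and pairwise disjoint, and each lies in a member of $\cU_0$. Let $y\in Y\setminus\bigcup_kS_k$. By \eqref{base}, there is a least $k\in\Gamma$ with $g_k(y)\ge t_k$. Since $y\notin S_k$, we get $y\in V_k$. \qed

\section{A thin compactum: a proof of Theorem \ref{existence}}\label{compactum}

Let scales $s_1,s_2,\ldots$ be given. The compactum $K$ will be an intersection of partitions $L_1,L_2,\ldots$, one for each coordinate except $x_0$. The partition $L_i$ will be diagonal on a compact set $F_i$, in general position off $F_i$, and very close to $\{x_i=0\}$. The dimension of the finite stages is then governed by the number of sets $F_i$ containing a given point, so we begin with the choice of these sets.

\subsection{The sets carrying the diagonals}\label{carriers}

Let $\cJ$ consist of the singleton $\{0\}$ and the intervals $[2^{-a-1},2^{-a}]$, $a=0,1,\ldots$ Each point of $[0,1]$ belongs to one or two members of $\cJ$. We fix a sequence $\kappa(1),\kappa(2),\ldots$ of positive integers in which every positive integer occurs infinitely often.

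Let us enumerate by $i=1,2,\ldots$, without repetitions, all non-empty finite sequences of members of $\cJ$. If the $i$-th sequence is $(J_1,\ldots,J_l)$, we call $l(i)=l$ the {\sl level} of $i$, and we let
\begin{equation}\label{F}
h_i=g_{\kappa(l)},\qquad F_i=h_i^{-1}(T)\cap s_1^{-1}(J_1)\cap\ldots\cap s_l^{-1}(J_l).
\end{equation}
The sets $F_i$ are compact, and for every $l$,
\begin{gather}
\bigcup\{F_i: l(i)=l\}=g_{\kappa(l)}^{-1}(T),\label{F cover}\\
|\{i: l(i)=l,\ x\in F_i\}|\le 2^l\quad\text{for each }x\in Q.\label{F order}
\end{gather}

If $k\le l(i)$, then on $F_i$ the scale $s_k$ either vanishes or is bounded away from zero. We can therefore choose numbers $1>\delta_1>\delta_2>\ldots$ tending to $0$ such that
\begin{equation}\label{delta}
F_i\cap\{0<s_k\le\delta_m\}=\emptyset,\quad\text{whenever $i\le m$ and $k\le l(i)$.}
\end{equation}

For $1\le k\le m$ we define compact sets $E_{k,m}$ and open sets $O_{k,m}\supseteq E_{k,m}$ by
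\begin{align*}
E_{k,k}&=\{s_k\ge\delta_{k+1}\}, & O_{k,k}&=\{s_k>\delta_{k+2}\},\\
E_{k,m}&=\{\delta_{m+1}\le s_k\le\delta_m\}, & O_{k,m}&=\{\delta_{m+2}<s_k<\delta_{m-1}\}\quad(m>k).
\end{align*}
Then
\begin{equation}\label{annuli}
\bigcup_{m\ge k}E_{k,m}=\{s_k>0\},\qquad O_{k,m}\cap O_{k,m'}=\emptyset\ \text{ for }m'\ge m+3.
\end{equation}

Finally, we fix a homeomorphism $t\mapsto(\tau_1(t),\tau_2(t),\ldots)$ of $T$ onto $\cantor\times\cantor\times\ldots$, and we let
$$Q_n=\{x\in Q: x_i=0\text{ for all }i>n\}.$$
This is a cube of dimension $n+1$.

\subsection{The induction}\label{induction}

We shall choose numbers $1=\varepsilon_1\ge\varepsilon_2\ge\ldots>0$, continuous surjections $\theta_i:\cantor\to\cP(i,\varepsilon_i)$, and partitions $L_i$ in $Q$ between $\{x_i\le-\varepsilon_i\}$ and $\{x_i\ge\varepsilon_i\}$. Writing $(C_i(t),D_i(t))=\theta_i(\tau_i(t))$, we shall have
\begin{equation}\label{diagonal}
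L_i\cap F_i\cap h_i^{-1}(t)\sub C_i(t)\cap D_i(t)\quad\text{for }t\in T.
\end{equation}
Moreover, for all $n\ge1$ and $\alpha\sub\{1,\ldots,n\}$, the $\sigma$-compact sets
$$G(n,\alpha)=Q_n\cap\bigcap_{i\in\alpha}(L_i\setminus F_i)$$
will satisfy
\begin{equation}\label{general position}
\dim G(n,\alpha)\le n+1-|\alpha|.
\end{equation}
For $\alpha=\emptyset$ this is true, as $G(n,\emptyset)=Q_n$.

Let $m\ge1$. Suppose that we have chosen $\varepsilon_i$ for $i\le m$, and $\theta_i$, $L_i$ for $i<m$, so that \eqref{general position} holds whenever all elements of $\alpha$ are less than $m$.

\medskip

{\sl The choice of $\theta_m$ and $L_m$.} We take any continuous surjection $\theta_m:\cantor\to\cP(m,\varepsilon_m)$.

Let $n\ge m$ and $\alpha\sub\{1,\ldots,m-1\}$. By \eqref{general position}, (D3) and (D4), there is a $G_\delta$-set $H(n,\alpha)$ of dimension at most $n-|\alpha|$ such that $G(n,\alpha)\setminus H(n,\alpha)$ is zero-dimensional. These differences are $\sigma$-compact, so their union $Z$, taken over all such $n$ and $\alpha$, is zero-dimensional by (D2).

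Lemma \ref{diagonal partition}(B), applied with $g=h_m$ and $F=F_m$, gives a partition $L_m$ which satisfies \eqref{diagonal} and is such that $L_m\setminus F_m$ misses $Z$. It follows that
$$G(n,\alpha\cup\{m\})\sub G(n,\alpha)\setminus Z\sub H(n,\alpha),$$
and hence \eqref{general position} holds for $\alpha\cup\{m\}$.

\medskip

{\sl The choice of $\varepsilon_{m+1}$.} Let $K_m=Q_m\cap L_1\cap\ldots\cap L_m$. The point of the next estimate is that the bound does not depend on $m$.

\begin{claim}\label{bound}
For $1\le k\le m$ we have $\dim(K_m\cap E_{k,m})\le2^k$.
\end{claim}

\begin{proof}
If $m=k$, then $\dim K_m\le k+1\le2^k$.

Let $m>k$ and $x\in K_m\cap E_{k,m}$, so that $0<s_k(x)\le\delta_m$. If $i\le m$ and $x\in F_i$, then $l(i)<k$ by \eqref{delta}. By \eqref{F order}, the number of such indices $i$ is at most $\sum_{1\le l<k}2^l=2^k-2$. Hence the set $\alpha=\{i\le m: x\notin F_i\}$ has at least $m-2^k+2$ elements, and $x\in G(m,\alpha)$.

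Thus $K_m\cap E_{k,m}$ is covered by the sets $G(m,\alpha)$ with $|\alpha|\ge m-2^k+2$. Each of them has dimension less than $2^k$, by \eqref{general position}, and the claim follows from (D2).
\end{proof}

Let us notice that, for $\delta>0$, a zero-dimensional subset of an open set $O\sub Q$ can be covered by a disjoint family of open subsets of $O$ of diameter at most $\delta$. Indeed, by (D1) it is covered by open sets $U_1,U_2,\ldots\sub O$ of diameter at most $\delta$ whose boundaries miss it, and one takes the sets $U_n\setminus\bigcup_{j<n}\overline{U_j}$.

Consequently, by Claim \ref{bound} and (D3), for each $k\le m$ there are disjoint families $\cW_{k,m,j}$, $0\le j\le2^k$, of open sets in $Q$ such that
\begin{equation}\label{small}
V\sub O_{k,m}\ \text{ and }\ \diam V\le\delta_{m+2}\quad\text{for }V\in\cW_{k,m,j},
\end{equation}
and the open set $W_{k,m}=\bigcup_j\bigcup\cW_{k,m,j}$ contains $K_m\cap E_{k,m}$.

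As $\varepsilon$ decreases to $0$, the compact sets
$$K_m(\varepsilon)=\{x\in L_1\cap\ldots\cap L_m: |x_i|\le\varepsilon\text{ for all }i>m\}$$
decrease to $K_m$. So we can pick $0<\varepsilon_{m+1}\le\varepsilon_m$ such that
\begin{equation}\label{stable}
K_m(\varepsilon_{m+1})\cap E_{k,m}\sub W_{k,m}\quad\text{for all }k\le m.
\end{equation}
This completes the inductive step.

\subsection{The compactum $K$}\label{verification}

We shall check that
$$K=L_1\cap L_2\cap\ldots$$
has the properties listed in Theorem \ref{existence}.

Each $L_i$ is a partition between the faces $\{x_i=-1\}$ and $\{x_i=1\}$. By (D5), $K$ meets every partition between $\{x_0=-1\}$ and $\{x_0=1\}$. Hence $\dim K>0$, by (D1).

\smallskip

(i) Let us fix $k$ and let $m\ge k$. For $i>m$ we have $L_i\sub\{|x_i|<\varepsilon_i\}$ and $\varepsilon_i\le\varepsilon_{m+1}$. Therefore $K\sub K_m(\varepsilon_{m+1})$, and \eqref{stable} gives $K\cap E_{k,m}\sub W_{k,m}$. By \eqref{annuli} and \eqref{small}, each of the $3(2^k+1)$ families
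$$\bigcup\{\cW_{k,m,j}: m\ge k,\ m\equiv c\ (\mathrm{mod}\ 3)\},\qquad c=0,1,2,\quad 0\le j\le2^k,$$
is disjoint, and together they cover $K\cap\{s_k>0\}$. They are $s_k$-fine, since for $x\in V\in\cW_{k,m,j}$ we have $\diam V\le\delta_{m+2}<s_k(x)$, cf.~\eqref{small}. Thus $K$ is $s_k$-thin.

\smallskip

(ii) Let $Y=Y_1\cup Y_2\cup\ldots\sub K$, where each $Y_n$ is zero-dimensional. We claim that
\begin{equation}\label{missed}
\text{for every $k$ there is $t\in T$ with $Y\cap g_k^{-1}(t)=\emptyset$.}
\end{equation}
Given $k$, let $l_1<l_2<\ldots$ be the numbers $l$ with $\kappa(l)=k$. For every $n$ and every index $i$ of level $l_n$, Lemma \ref{diagonal partition}(A) provides a pair in $\cP(i,\varepsilon_i)$ whose intersection misses $Y_n$. Each $\theta_i$ is surjective and the coordinates $\tau_i(t)$ can be prescribed independently. So there is a single $t\in T$ such that
\begin{equation}\label{parameter}
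C_i(t)\cap D_i(t)\cap Y_n=\emptyset,\quad\text{whenever }l(i)=l_n.
\end{equation}

Let $x\in K\cap g_k^{-1}(t)$ and let $n$ be arbitrary. By \eqref{F cover}, $x\in F_i$ for some $i$ of level $l_n$, and $h_i=g_k$ for this $i$. Since $x\in L_i$, \eqref{diagonal} yields $x\in C_i(t)\cap D_i(t)$, and so $x\notin Y_n$ by \eqref{parameter}. This proves \eqref{missed}.

For $k$ and $t$ as in \eqref{missed}, the set $Y\cap\{g_k>t\}$ is closed and open in $Y$. By \eqref{base}, such sets form a base of $Y$, so $Y$ is zero-dimensional. This ends the proof of Theorem \ref{existence}, and with it the proof of Theorem \ref{main}. \qed

\section{Comments}\label{Comments}

Below, $X$ is the continuum obtained in the proof of Theorem \ref{main}.

\subsection{A comparison with Pol's compactum}

The compactum in \cite{P1} has a countable-dimensional subset whose complement contains no non-trivial continuum, and its weak infinite-dimensionality is derived from this splitting. The continuum $X$ has no such subset. Indeed, it would be zero-dimensional by Theorem \ref{main}(ii). Then (D1) would give, between any two disjoint closed sets in $X$, a compact partition without non-trivial continua, and we would get $\dim X=1$, contrary to Theorem \ref{main}(ii). The same applies to each non-trivial subcontinuum of $X$.

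\subsection{The transfinite covering dimension}

For any disjoint closed sets $A$, $B$ in $X$ there is $r$ with the following property: for every $\eta\in(0,1]$, some partition in $X$ between $A$ and $B$ is covered by $r$ disjoint families of open sets of diameter less than $\eta$.

To see this, we use \eqref{base} to pick a finite set $\Gamma$ such that the sets $\{g_k>\max T\}$, $k\in\Gamma$, cover $A$, and each $g_k$, $k\in\Gamma$, vanishes on $B$. Given $\eta$, Lemma \ref{diagonal scale} provides $t_k\in T$ such that $s_k=\eta$ on $g_k^{-1}(t_k)$. The boundary in $X$ of the set $X\cap\bigcup_{k\in\Gamma}\{g_k>t_k\}$ is a partition between $A$ and $B$ contained in the union of these fibers. By Section \ref{verification}, one can take $r=\sum_{k\in\Gamma}3(2^k+1)$.

It follows that $(A,B)$ and any $r$ further pairs of disjoint closed sets in $X$ admit partitions with empty intersection. In Borst's classification \cite{B}, the transfinite covering dimension of $X$ is therefore $\omega$, the least value possible for an infinite-dimensional space.

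\subsection{The square of $X$}

The sets $F_i$ in \eqref{F} are adapted to scales on $Q$, and our argument gives no control of scales on $Q\times Q$. We do not know whether $X$ can be chosen so that $X\times X$ has either of the two properties in Theorem \ref{main}.

\end{document}
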